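\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\hh}{\hat h}

\title[Counting multiplicatively dependent torsion points]{Counting torsion points with multiplicatively dependent coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
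\subjclass[2020]{11G05, 11G50, 12H05, 14G40}
\keywords{Elliptic curve, torsion point, multiplicative dependence, uniform bound}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve. Barroero and Sha proved that a curve in $E\times\Gm^n$ over a number field has, with the obvious exceptions, only finitely many points whose first coordinate is torsion and whose other coordinates are multiplicatively dependent. We bound the number of these points by an effective polynomial in the degree of the curve. The polynomial depends only on $n$, and the result holds for all complex elliptic curves. When $j(E)$ is transcendental or has large enough height, we obtain the optimal dependence on the degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $E$ be a complex elliptic curve and let $\cC\subset E\times\Gm^n$ be an irreducible curve. Write $\pi$ for its projection to $E$ and $z_1,\dots,z_n$ for its other coordinates. We always assume that $\pi(\cC)$ is not a torsion point and that the $z_i$ are multiplicatively independent. We study the set
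$$
\Sigma(\cC)=\{P\in\cC(\C):\ \pi(P)\text{ is torsion},\ z_1(P),\dots,z_n(P)\text{ are multiplicatively dependent}\}.
$$

Questions of this kind go back to Bombieri, Masser and Zannier \cite{BMZ}. Barroero and Sha \cite[Theorem 1.1]{BS} proved that $\Sigma(\cC)$ is finite if $E$ and $\cC$ are defined over a number field $K$. They made this effective when the $z_i$ are functions on $E$ and $K(E_{\rm tor})$ has the Bogomolov property. Binyamini, Jones, Schmidt and Thomas \cite{BJST} later gave an effective bound in general, depending on $E$, $\cC$ and $K$.

The finiteness is now part of the Zilber--Pink conjecture for curves in semiabelian varieties, proved over $\Qbar$ in \cite{BKS} and extended to $\C$ in \cite{DO}. For $n=1$, the uniform Mordell--Lang theorem of Han, Luo and Yu \cite{HLY} bounds $|\Sigma(\cC)|$ by an unspecified function of the degree. Moreover, Dill and Ottolini \cite{DO} report that proofs of the Zilber--Pink conjecture for all mixed Shimura varieties have just been announced by Alp\"oge and a collaborator (in an effective form) and by OpenAI. We have not seen these proofs and do not use them.

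That conjecture is known to imply uniform bounds (compare \cite{St}), but its statement says nothing about their size. Here we ask how large $\Sigma(\cC)$ can be.

\subsection{Main results and methods}

Put
$$
\delta=\deg\pi,\qquad d=\deg z_1+\dots+\deg z_n .
$$
If $\delta d=0$ then $\Sigma(\cC)$ is empty, so we suppose that $\delta,d\ge1$. Some $z_i$ may be constant; this covers dependence modulo a finitely generated subgroup of $\C^*$.

\begin{theorem}\label{main}
There is an effectively computable $\kappa=\kappa(n)$ such that, for every complex elliptic curve $E$ and every $\cC$ as above,
$$
|\Sigma(\cC)|\le(2\delta d)^{\kappa}.
$$
\end{theorem}

Over a number field, $\Sigma(\cC)$ is stable under Galois conjugation, so the theorem also bounds the degrees of its points. Together with Parent's effective form \cite{Pa} of Merel's theorem, this gives the following.

\begin{corollary}
If $E$ and $\cC$ are defined over a number field $K$, the order of $\pi(P)$ for $P\in\Sigma(\cC)$ is effectively bounded in terms of $n$, $\delta$, $d$ and $[K:\Q]$ only. The number of torsion points with multiplicatively dependent coordinates on a complex Weierstrass model is bounded by an effective absolute constant.
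\end{corollary}

Our exponent $\kappa$ is large. If we allow a dependence on the height $h(j(E))$, we get a much smaller one. Set $h_E=\max\{1,h(j(E))\}$.

\begin{theorem}\label{fixed}
Suppose that $j(E)$ is algebraic, and put $R=\binom{n+\delta-1}{\delta}$. Then
$$
|\Sigma(\cC)|\ll R^5\delta^7d^2\,h_E^4\log(2R\delta d),
$$
with an effective absolute implied constant.
\end{theorem}

For functions on $E$ we have $\delta=1$ and $R=n$, so this is also polynomial in $n$. Outside a set of $j$-invariants of bounded height we find the true order of magnitude.

\begin{theorem}\label{sharp}
There is $h_0=h_0(n,\delta,d)$ such that, if $j(E)$ is transcendental or $h(j(E))\ge h_0$, then
$$
|\Sigma(\cC)|\le330\,n^4\delta d .
$$
\end{theorem}

The factor $\delta d$ cannot be improved, for any $E$. Indeed, take torsion points $T_1,\dots,T_n$ of order $>2$ with distinct $x$-coordinates, a number $t$ transcendental over a field of definition of $E$, and $M\ge1$. The curve
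$$
z_1^\delta=\frac{x\circ[M]-t}{x(T_1)-t},\qquad z_i=\frac{x(T_i)-t}{x(T_1)-t}\quad(2\le i\le n)
$$
has $d=2M^2$. Its $n\delta d$ points above the sets $[M]^{-1}(\pm T_i)$ lie in $\Sigma(\cC)$.

We expect a bound $c(n)\delta d$ for every $E$, but we do not prove it. Our proof also gives no value for $h_0$.

The main difficulty in Theorem \ref{main} is that the functions in a relation may have very different heights. We put functions of different heights on different copies of the curve, and we apply Dyson's lemma \cite{EV} at points of the diagonal. This is inspired by Bombieri's Thue--Siegel principle \cite{Bo} and by the auxiliary constructions of \cite{AD}. The lower bound in terms of $h_E$ comes from the places of bad reduction, in the spirit of \cite{HS,DKY}.

Theorem \ref{fixed} rests on a matrix-valued form of the discrepancy argument of \cite{HS,BP}, combined with Forster's isotropic position \cite{Fo}. Theorem \ref{sharp} uses a count over differential fields in the style of Buium \cite{Bu}. We transfer it to number fields by Vojta's method (compare \cite{Re}), with Betti coordinates used as in \cite{DGH} and a dimension count as in \cite{Ha}. Ultraproducts are applied to related uniformity questions in \cite{Hu}.

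\section{Preliminaries}

Let $X$ be the smooth projective model of $\cC$ and put $\Delta=2\delta d$. Call $P\in X$ \emph{special} if $\pi(P)$ is torsion, no $z_i$ has a zero or pole at $P$, and some non-constant monomial $z^a=z_1^{a_1}\cdots z_n^{a_n}$ equals $1$ at $P$. Every point of $\Sigma(\cC)$ lifts to a special point. We prove all three bounds for special points.

The data, together with finitely many special points, are defined over a finitely generated $\Qbar$-algebra. On a dense open subset of its spectrum, specialization keeps $E$ and $X$ smooth and irreducible, keeps the points distinct, and preserves the degrees of all maps involved. It fixes $j(E)$ if this is algebraic, and otherwise gives values of arbitrarily large height. Hence \emph{we may assume that everything is defined over $\Qbar$.}

Write $E$ as $y^2=x(x-1)(x-\lambda)$, and view $x,y$ also as functions on $X$. Let $S\subset X$ consist of the zeros and poles of the $z_i$, the ramification points of $\pi$, and $\pi^{-1}(E[2])$. Put $\fD=\sum_{P\in S}e_PP$, where $e_P$ is the ramification index of $x$. A general linear combination of the $z_i$ generates $\Qbar(X)$ over $\Qbar(E)$. So the Castelnuovo--Severi inequality gives $g(X)-1\le(\delta-1)d$, and Riemann--Hurwitz yields
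\begin{equation}\label{SD}
|S|\le6\delta d,\qquad\deg\fD\le12\delta d .
\end{equation}
If the zeros and poles of $f$ lie in $S$, then the poles of $df/(f\,dx)$ and of $y\,df/(f\,dx)$ are bounded by $\fD$.

Choose a number field of definition over which $E$ has split semistable reduction, and let $n_v$ be the normalized local degrees. If $v$ is archimedean or bad, write $E(\C_v)=\C_v^*/q^\Z$. In the archimedean case we take $q=e^{2\pi i\tau}$ with $\tau$ in the standard fundamental domain. Put $\ell_v=-\log|q|_v$, and let $r_v:E(\C_v)\to\R/\Z$ be induced by $-\ell_v^{-1}\log|\cdot|_v$. At the other places put $\ell_v=0$. The canonical height satisfies $\hh=\frac12h\circ x+O(h_E)$. Off the origin it equals $\sum n_v\hh_v$, where
\begin{equation}\label{neron}
\hh_v\ge\tfrac12\ell_v\,B_2\circ r_v-O(1),\qquad\sum n_v\ell_v=h_E+O(1).
\end{equation}
Here $B_2$ is the periodic Bernoulli function, and the first error term is absent for finite $v$; see \cite[Chapter VI]{Si}.

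Heights of polynomials and equations are projective heights of their coefficients. We use the absolute Siegel lemma in the following form \cite[Lemme 4.7]{DP}.

\begin{lemma}\label{siegel}
A homogeneous linear system over $\Qbar$ in $N\ge2$ unknowns, of rank at most $3N/4$ and with equations of height at most $\eta$, has a non-zero solution of height at most $3\eta+O(\log N)$.
\end{lemma}

We also need a form of Eisenstein's theorem.

\begin{lemma}\label{eis}
Let $\varphi\in\Qbar[[t_1,\dots,t_k]]$ satisfy $F(t,\varphi)=0$, where $\varphi(0)$ is a simple non-zero root of $F(0,Y)$. There are $C_v\ge1$ with $\sum n_v\log C_v\ll_k(h(F)+1)\deg_YF$ and the following property. For all $N\in\Z$, the coefficient of $t^\kappa$ in $(\varphi/\varphi(0))^N$ is $v$-adically at most $C_v^{|\kappa|}$, times $2^{|N|}$ if $v$ is archimedean.
\end{lemma}

\begin{proof}
Put $\varphi/\varphi(0)=1+Y$. The equation becomes $Y=\Phi(t,Y)$, where $\Phi$ contains neither of the monomials $1$ and $Y$. The affine height of $\Phi$ is $\ll(h(F)+1)\deg_YF$. Take $C_v=\max\{1,|\Phi|_v\}^2$, times a large constant if $v$ is archimedean. For $|t|_v<1/C_v$ the contraction principle gives $|Y|_v<1$, and $|Y|_v\le1/2$ in the archimedean case. Now apply Cauchy's inequality.
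\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $c$ and the implied constants are effective and depend only on $n$; the value of $c$ may change at each occurrence. Theorem \ref{fixed}, whose proof is independent of this section, gives at most $\Delta^ch_E^4$ special points. So \emph{we may assume that $h_E$ exceeds any given power $\Delta^c$.}

\subsection{A norm on monomials}

For a non-constant function $f$ on $X$ put
\begin{equation}\label{mf}
m(f)=\lim_{M\to\infty}\frac1{\delta M^2}\sum_{P\in\pi^*E[M]}h(f(P))
=\lim_{N\to\infty}\frac1{\delta N}\sum_{P\in f^*\mu_N}\hh(\pi(P)).
\end{equation}
By the equidistribution principle for small points \cite{Yu}, both limits equal $\delta^{-1}$ times the intersection number of the adelic line bundles which define $h\circ f$ and $\hh\circ\pi$.

Let $G\cong\Z^p$ be the group generated by the $z_i$ modulo constants. By the first formula, $\|f\|=\inf_{\gamma\in\Qbar^*}m(\gamma f)$ is a seminorm on $G$.

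\begin{lemma}\label{gap}
There is $c_1$ such that $h_E\deg f\le\Delta^{c_1}\|f\|$ for all $f\in G$.
\end{lemma}

\begin{proof}
Take any representative $f$, of degree $D\ge1$. Let $N\to\infty$ through primes. At a place $v$, the points of $f^*\mu_N$ equidistribute to the normalized pull-back of the Haar measure on the unit circle, or of the Dirac mass at the Gauss point. Let $\nu_v$ be the image of this measure under $r_v\circ\pi$. Average the inequality $\hh(Q-Q')\le2\hh(Q)+2\hh(Q')$ over pairs of distinct points of $\pi_*f^*\mu_N$. By \eqref{neron} and \eqref{mf},
$$
\sum_vn_v\ell_vI_v\ll\frac{\delta\,m(f)}D+1,\qquad I_v=\iint B_2(r-r')\,d\nu_v(r)\,d\nu_v(r').
$$
By Parseval's identity, $I_v$ is twice the variance of $r\mapsto\nu_v([0,r])-r$. Hence $I_v\ge0$, and $I_v\gg\sigma^3$ if some arc of length $\sigma$ has mass at most $\sigma/2$. As $h_E$ is large, it suffices to find such an arc with $\sigma\ge\Delta^{-c}$ at every bad place, and at every archimedean place where $\ell_v$ exceeds a suitable power of $\Delta$.

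Let $v$ be finite. The skeleton of the stable pointed curve $(X,S)$ has $O(\Delta)$ vertices and edges. The function $\log|f|_v$ factors through the retraction to the skeleton and is affine on each edge \cite{BPR}. At a preimage of the Gauss point it vanishes and is not locally constant. So there are $O(\Delta)$ such preimages, and some arc of length $\gg1/\Delta$ has mass zero.

Let $v$ be archimedean, and let $u$ be the coordinate on $E=\C/(\Z+\tau\Z)$. Some horizontal strip of width $L=\operatorname{Im}\tau/(6\delta d)$ avoids $\pi(S)$. On it $f$ has $\delta$ branches, each with an integer period at most $\delta$. A zero-free $D$-valent function on the unit disc satisfies $|f'(0)/f(0)|\le4D$ \cite[Chapter 5]{Hay}. So each branch has $|f'/f|\le8D$ at distance $\ge1/2$ from the boundary. Expanding in a Fourier series, we get on the middle third of the strip
$$
f'/f=i\beta+O(D\eta),\qquad\log|f|=\beta'-\beta\operatorname{Im}u+O(D\eta),\qquad\eta=e^{-L/\delta},
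$$
with real constants $\beta,\beta'$. If $|\beta|\ge D\sqrt\eta$, the set $|f|=1$ lies in a substrip of width $1$. Removing these substrips leaves a strip of width $\gg L/\delta$. The other branches satisfy $|f'/f|\ll D\sqrt\eta$. The limit measure is $(2\pi D)^{-1}$ times the Laplacian of $\log^+|f|$, so by Green's formula the remaining strip has mass $O(\delta\sqrt\eta)$. This gives the required arc.
\end{proof}

Thus $\|\cdot\|$ extends to a norm on $G\otimes\R$. Call a representative $f$ of a non-trivial class \emph{reduced} if $m(f)\le2\|f\|$, and let $F(x,f)=0$ be its irreducible equation. By the equidistribution of roots of unity, $h(F)$ is, up to $O(\deg f+\delta)$, the limit of the average over $\zeta\in\mu_N$ of the sum of the heights of the roots of $F(\cdot,\zeta)$. So \eqref{mf} and Lemma \ref{gap} give
\begin{equation}\label{hF}
h(F)\le\Delta^c\|f\|,\qquad\text{hence}\quad h(f(P))\le\Delta^c\|f\|\quad\text{if $P\notin S$ and $\pi(P)$ is torsion.}
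\end{equation}

\begin{lemma}\label{basis}
There are independent $f_1,\dots,f_p\in G$ of degree at most $\Delta^c$, and powers of two $H_1\le\dots\le H_p$, such that for all $a\in\Z^p$
$$
\Delta^{-c}\max_l|a_l|H_l\le\Big\|\prod f_l^{a_l}\Big\|\le\Delta^c\max_l|a_l|H_l .
$$
\end{lemma}

\begin{proof}
We claim that every non-trivial $f\in G$ lies in the $\Q$-span of elements $\tilde f$ with $\deg\tilde f\le\Delta^c$ and $\|\tilde f\|\le\Delta^c\|f\|$. Granting this, let the $H_l$ be the successive minima of $G$, rounded to powers of two. We can choose independent $f_l$ with $\deg f_l\le\Delta^c$ and $\|f_l\|\le\Delta^cH_l$, which gives the upper bound. By Minkowski's second theorem, the unit ball has volume $O(1)$ in the coordinates $a_lH_l$. It is convex and contains a cube of side $\Delta^{-c}$ about $0$, which gives the lower bound.

To prove the claim, take $f$ reduced and put $\phi=df/(f\,dx)$. The irreducible equation $\Phi(x,\phi)=0$ has degree $O(\Delta)$ by \eqref{SD}, so it is determined by $\Delta^c$ Taylor coefficients of $\phi$. Apply Lemma \ref{eis} to $f$ at a point where $x$ is a general root of unity. With \eqref{hF} and Cramer's rule, this gives $h(\Phi)\le\Delta^c\|f\|$.

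Let $Y$ be the curve with function field $\Qbar(x,\phi)$. Consider the monomials whose divisor is the pull-back of a $\Q$-divisor on $Y$ supported at the poles of $\phi\,dx$. Taking residues shows that $f$ is one of them. Their exponents are the solutions of a linear system with integer coefficients $O(\Delta)$, so they are spanned over $\Q$ by monomials $\tilde f$ of degree at most $\Delta^c$. The norm $g$ of such an $\tilde f$ to $Y$ is a constant times a power of $\tilde f$. It remains to bound $\|g\|$.

Let $\varrho(x)$ be the product of the leading coefficient and the discriminant of $\Phi$ with respect to $\phi$. Then $g$ is a unit outside the points above $\infty$ and the roots of $\varrho$. Hence $g=A(x,\phi)/\varrho(x)^N$, with $\deg_\phi A<\deg_\phi\Phi$ and $N,\deg_xA\le\Delta^c$. Among functions of this shape, the constant multiples of $g$ are those whose order at each of these points is at least that of $g$. These conditions are linear in $A$, and involve the Puiseux expansions of $\phi$ up to order $\Delta^c$. By the quantitative Eisenstein theorem for Puiseux series \cite{BB}, the coefficients involved have height at most $\Delta^c(h(\Phi)+1)$. By Cramer's rule the same holds for $A$. Therefore $\|g\|\le\Delta^c(h(\Phi)+h_E)\le\Delta^c\|f\|$.
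\end{proof}

\subsection{Separating the variables}

The \emph{index} of a polynomial at a point, with respect to $(d_1,\dots,d_k)$, is the least value of $\sum\kappa_i/d_i$ over the monomials $t^\kappa$ in its Taylor expansion. We recall Dyson's lemma.

\begin{theorem}[Esnault and Viehweg \cite{EV}]\label{dyson}
Let $d_1\ge\dots\ge d_k$. Suppose that a non-zero polynomial with partial degrees at most $d_i$ has index at least $t\in(0,1]$ at $N\ge2$ points whose $i$-th coordinates are distinct for each $i$. Then
$$
N\frac{t^k}{k!}\le\prod_{i=1}^k\Big(1+(N-2)\sum_{i'>i}\frac{d_{i'}}{d_i}\Big).
$$
\end{theorem}

In the next statement it is essential that the height threshold does not involve $B$.

\begin{proposition}\label{transfer}
There are $c_2,c_3$ with the following property. Let $B\ge\Delta$ be an integer, let $k\le n$, and let $g_1,\dots,g_k\in G$ be non-trivial, of degree at most $B$. Let $q_i$ be positive integers with $q_i\ge B^{c_3}q_{i+1}$. Put $w=\gamma\prod g_i^{q_i}$ with $\gamma\in\Qbar^*$, and $H=\max q_i\|g_i\|$. Then at most $B^{c_3}$ points $P\notin S$ with $\pi(P)$ torsion satisfy $h(w(P))\le\Delta^{-c_2}H$.
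\end{proposition}

\begin{proof}
Take the $g_i$ reduced and put $\epsilon=\Delta^{-c_2}$. By Lemma \ref{gap} we have $q_ih_E\le\Delta^{c_1}H$, and so $q_i\le\epsilon H$ because $h_E$ is large. Fix an integer $c_4$ with $\Delta^{c_4}>2^nn!\Delta^{n^2}$. Let $M$ and $\theta^{-1}$ be powers of $B$, to be chosen below, and put $N=\Delta^{c_4}\theta^{-k}$. The function $x_M=x\circ[M]\circ\pi$ has degree $b=2\delta M^2$, and its values above torsion points have height $O(h_E)$.

Suppose that the conclusion fails for a large $c_3$. Then we can select $N$ of the points, say $P_j$, such that the $x(P_j)$ are distinct and Lemma \ref{eis} applies to $x_M$ and the $g_i$ in the parameter $t=x-x(P_j)$. On $X^k$ consider
$$
\tilde w(P'_1,\dots,P'_k)=\gamma\prod g_i(P'_i)^{q_i},
$$
which restricts to $w$ on the diagonal.

Let $L$ be a large and sufficiently divisible integer. Put $d_i=LBq_i$ and $T=L/(2\Delta^{c_4}b^k)$. We look for a polynomial $A(Y_1,\dots,Y_k,W)\ne0$ with $\deg_{Y_i}A<d_i/b$ and $\deg_WA<L$. For $0\le s<T$ set
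$$
A_s=\frac1{s!}\frac{\partial^sA}{\partial W^s}\big(x_M(P'_1),\dots,x_M(P'_k),\tilde w\big).
$$
We require that the expansion of each $A_s$ at each $(P_j,\dots,P_j)$ has no term $t^\kappa$ with all $\kappa_i<\theta d_i$. There are half as many equations as unknowns. By Lemma \ref{eis} and \eqref{hF}, each equation has height
$$
\ll\sum_i\frac{d_i}bh_E+L\,h(w(P_j))+L\sum_iq_i+(BM)^c\sum_i\theta d_i\|g_i\| .
$$
The two middle terms are $O(\epsilon LH)$. Choosing first $M$ and then $\theta^{-1}$ as bounded powers of $B$, we make the other two terms $O(\epsilon LH)$ as well. Lemma \ref{siegel} gives a solution with $h(A)\ll\epsilon LH$.

Each $A_s$ is a section of an external product of line bundles of degrees at most $2d_i$. Suppose that $A_s\ne0$, and push its divisor forward to $(\PP^1)^k$ by $x$. We obtain a polynomial with partial degrees at most $\Delta^kd_i$ and index at least $\theta\Delta^{-k}$ at the points $(x(P_j),\dots,x(P_j))$. For large $c_3$, Theorem \ref{dyson} gives $N\theta^k\le2^kk!\Delta^{k^2}$, which is false. Hence all $A_s$ vanish identically.

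Now take $Y=(Y_1,\dots,Y_k)\in x(E_{\rm tor})^k$ outside a suitable proper Zariski closed set. Then $A(Y,W)$ is a non-zero polynomial in $W$ of height $O(\epsilon LH)$. For each of the $b^k$ points $P'\in X^k$ above $Y$, it vanishes to order at least $T$ at $\tilde w(P')$.

We must bound how often these roots repeat. If $\tilde w(P')=\tilde w(P'')$, this holds identically along the two branches, since $Y$ is general. Then each ratio $g_i(P'_i)/g_i(P''_i)$ is constant. It follows that the non-constant function $y\,dg_i/(g_i\,dx)$, of degree $O(\Delta)$, has the same value up to sign at $P'_i$ and $P''_i$. So each root occurs $O(\Delta^k)$ times, and
$$
\frac1{b^k}\sum_{P'\text{ above }Y}h(\tilde w(P'))\ll\frac{\Delta^k}{b^kT}\,\epsilon LH\ll\epsilon\Delta^{k+c_4}H .
$$

Fix general values of all $Y_{i'}$ with $i'\ne i$, average over $Y_i\in x(E[M'])$, and let $M'\to\infty$. The left-hand side tends to an average of numbers $m(\gamma'g_i^{q_i})$, each at least $q_i\|g_i\|$. Therefore $H\ll\epsilon\Delta^{k+c_4}H$. This is a contradiction if $c_2$ was chosen large enough.
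\end{proof}

\subsection{Conclusion}

Take the $f_l$ of Lemma \ref{basis} reduced, and write $[\alpha]$ for the class of $\alpha$ in the space $\Qbar^*\otimes\Q$, normed by $h$. The relation at a special point $P\notin S$ can be scaled to read
$$
\sum_l\alpha_l(P)\,[f_l(P)]+\gamma(P)=0,\qquad\max_l|\alpha_l(P)|H_l=1 .
$$
Here $\gamma(P)$ lies in a fixed subspace of dimension at most $n$, and $h(\gamma(P))\le\Delta^c$ by \eqref{hF}.

Let $0<\epsilon<1/2$. For a proportion at least $(\epsilon\Delta^{-c})^{2n}$ of these points, the $\gamma(P)$ are within $\epsilon$ of each other and $|\alpha_l(P)H_l-\epsilon m_l|\le\epsilon$ for fixed integers $m_l$. By \eqref{hF}, a constant multiple $w$ of $\prod f_l^{m_lH_p/H_l}$ satisfies $h(w(P))\le\Delta^cH_p$ at all of them. On the other hand $\|w\|\ge\Delta^{-c}H_p/\epsilon$ by Lemma \ref{basis}. We fix $\epsilon=\Delta^{-c}$ so that $h(w(P))\le\Delta^{-c_2}\|w\|/n$.

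Let $B_0=\Delta^c$ be an integer exceeding $\sum|m_l|\deg f_l$, and put $B_{i+1}=B_i^{nc_3}$. For some $i<n$, none of the ratios $H_{l+1}/H_l$ lies in $(B_i,B_{i+1})$. Cut $\{1,\dots,p\}$ into blocks at the ratios which are at least $B_{i+1}$. To a block with last index $l'$ attach
$$
g=\prod_{l\text{ in the block}}f_l^{m_lH_{l'}/H_l},\qquad q=H_p/H_{l'},
$$
and discard the trivial $g$. This writes $w$ as in Proposition \ref{transfer}, with $B=B_i^n\le\Delta^c$ and $H\ge\|w\|/n$. So there are at most $|S|+(\Delta^c/\epsilon)^{2n}B^{c_3}\le\Delta^c$ special points. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{fixed}}

Here all constants are absolute and effective. At the cost of a factor $\delta$, we consider special points $P_j$ with distinct images $Q_j=\pi(P_j)$. Let $z^{a_j}(P_j)=1$ be their relations.

The tensors $a_j^{\otimes\delta}$ lie in a real space of dimension $R$. Choose a non-zero subspace $V$ maximizing the number of tensors it contains divided by its dimension, and of least dimension $s$ with this property. We keep only the $N$ tensors in $V$, which costs a factor at most $R/s$.

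Every proper non-zero subspace of $V$ has a strictly smaller ratio. Thus the configuration is stable in Mumford's sense, and by the Kempf--Ness theorem $g\mapsto\sum\log|g\,a_j^{\otimes\delta}|$ has a minimum on ${\rm SL}(V)$. Differentiating there gives, as in \cite{Fo}, an inner product on $V$ and unit vectors $b_j$ proportional to $a_j^{\otimes\delta}$ with
\begin{equation}\label{iso}
\sum_jb_j\otimes b_j=\frac Ns\,{\rm Id}.
\end{equation}
Put
$$
\mathcal E_v=\sum_{j\ne j'}\langle b_j,b_{j'}\rangle^2\,\hh_v(Q_j-Q_{j'}).
$$
Then $\sum n_v\mathcal E_v=0$, as the $Q_j$ are torsion. The matrices $\langle b_j,b_{j'}\rangle^2$ and $B_2(r_v(Q_j-Q_{j'}))$ are positive semidefinite. So \eqref{neron} gives $\mathcal E_v\ge-N\ell_v/12$ for finite $v$.

\begin{lemma}\label{arch}
For archimedean $v$, with $T=\operatorname{Im}\tau$, we have
$$
\mathcal E_v\ge\frac{cN^2}{s^5\delta^6d^2T^3}-O\big(N(T+\log(R\Delta))\big)
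$$
for some $c>0$.
\end{lemma}

\begin{proof}
For $Q\notin\pi(S)$, the tensor product of the vectors $\log|z(P)|$, $P\in\pi^{-1}(Q)$, is a linear form on $V$. Represent it by $U(Q)\in V$. Then $F_j=\langle U,b_j\rangle$ is a non-zero multiple of $\prod_{P\in\pi^{-1}(Q)}\log|z^{a_j}(P)|$, and $F_j(Q_j)=0$ whenever $Q_j\notin\pi(S)$.

We use the Weierstrass function $\wp(u)$ of $\Z+\tau\Z$, which is an affine function of $x$. Its invariants $g_2,g_3$ are bounded. So there is a fixed unit square in the $\wp$-plane near which $|\wp'|\asymp1$. We identify it with one of its lifts to $E$, where the Haar probability measure $\mu$ has density $\asymp1/T$.

We first count zeros on a horizontal or vertical line avoiding $\wp(S)$, with real affine parameter $t$. Put $\phi=d\log z^{a_j}/dt$, and let $\Phi(t,\phi)=0$ be its irreducible equation. The critical points of $\log|z^{a_j}|$ above the line are zeros of the function $\overline\Phi(t,-\phi)$ on $X$, which has degree at most $48\delta^2d$. If this function vanished identically for two parallel lines, the curve $\Phi=0$ would be invariant under a translation in $t$. Then $\phi$ would be constant, whereas $\phi\,dt$ has a non-zero residue. By Rolle's theorem, $F_j$ therefore has at most $B=50\delta^2d$ zeros on a general such line.

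Move the square slightly and cut it into $k^2$ equal cells, with $k=100sB$. By the maximum principle, if $F_j$ has a zero in a cell avoiding $\wp(S)$, it has one on the boundary. This happens for at most $8(k+1)B$ cells. Call a cell \emph{good} if it avoids $\wp(S)$ and at most $N/(2s)$ of the $F_j$ have a zero in it. At least half of the cells are good.

Let $\eta=c'/(\delta\sqrt{sT})$ with $c'$ small, and put $r=\eta/k$. Choose $\asymp r^{-2}$ disjoint discs of radius $r$ in good cells, with centres at distance at least $1/(4k)$ from the cell boundaries. Let $Q$ lie in the disc with centre $p$. For every $F_j$ without a zero in the cell, Harnack's inequality gives $F_j(Q)=(1+O(\delta\eta))F_j(p)$. Summing over these $j$ and using \eqref{iso}, we find
$$
\frac N{2s}|U(Q)-U(p)|^2\le\sum(F_j(Q)-F_j(p))^2\ll\delta^2\eta^2\frac Ns|U(p)|^2 .
$$
So $e_p=U(p)/|U(p)|$ satisfies $\langle e_p,b_j\rangle\ll\delta\eta$ whenever $Q_j$ lies in the disc.

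Let $\psi_p$ be a standard bump function supported in the concentric disc of radius $r/2$, and put $\Psi=\sum\psi_p\,e_p\otimes e_p$. Then $\int|\nabla\Psi|^2\ll r^{-2}$ and $\int\operatorname{tr}\Psi\,d\mu\gg1/T$. Let $\rho=c''r/(sT)$ with $c''$ small, let $m_j$ be the uniform probability measure on the circle of $u$-radius $\rho$ about $Q_j$, and put $\nu=\sum(b_j\otimes b_j)m_j$. Since $\int\langle\Psi,d\nu\rangle\ll N\delta^2\eta^2$, we get
$$
\Big|\int\Big\langle\Psi,\ d\nu-\frac Ns\,{\rm Id}\,d\mu\Big\rangle\Big|\gg\frac N{sT}.
$$
The function $\hh_v$ has mean zero and Laplacian $2\pi(\mu-\delta_0)$. So Cauchy--Schwarz for the Dirichlet form gives
$$
\sum_{j,j'}\langle b_j,b_{j'}\rangle^2\iint\hh_v(Q-Q')\,dm_j\,dm_{j'}\gg\Big(\frac{Nr}{sT}\Big)^2\gg\frac{N^2}{s^5\delta^6d^2T^3}.
$$
For $j\ne j'$ the double integral is at most $\hh_v(Q_j-Q_{j'})+O(\rho^2)$, because the Laplacian is bounded above. For $j=j'$ it is $\log(1/\rho)+O(T)$. The total error $O(N^2\rho^2)$ is absorbed if $c''$ is small, and the lemma follows.
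\end{proof}

The mean of $T$ over the archimedean places is $O(h_E)$, so by convexity the mean of $T^{-3}$ is $\gg h_E^{-3}$. Summing over all places gives
$$
N\ll s^5\delta^6d^2h_E^3\big(h_E+\log(R\Delta)\big).
$$
Multiplying by $\delta R/s$ proves Theorem \ref{fixed}.

\section{Proof of Theorem \ref{sharp}}

\subsection{A count over differential fields}

In this subsection the data are defined over an algebraically closed field $\Omega\supset\C$. Derivations of $\Omega$ are $\C$-linear, and we extend them to $\overline{\Omega(x)}$ by letting them kill $x$.

For a derivation with $\partial\lambda=1$, let $\mathcal P(\partial)=\lambda(1-\lambda)\partial^2+(1-2\lambda)\partial-\frac14$ be the Picard--Fuchs operator. A classical identity of Fuchs (see \cite{Ma}) says that a logarithm $u$ of a moving point $(x_0,y_0)$ satisfies $\mathcal P(\partial)u=\lambda(1-\lambda)\big(\partial^2x_0-\Pi(x_0,\partial x_0)\big)/y_0$, where
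$$
\Pi(x,v)=\frac{v^2}2\Big(\frac1x+\frac1{x-1}+\frac1{x-\lambda}\Big)-v\Big(\frac1\lambda+\frac1{\lambda-1}+\frac1{x-\lambda}\Big)+\frac{x(x-1)}{2\lambda(\lambda-1)(x-\lambda)} .
$$

Let $f_1,\dots,f_p$, with $p\le n$, be units on $X\setminus S$ which are multiplicatively independent modulo constants. Let $D_1,\dots,D_p$ be derivations. Suppose that distinct points $P_j\notin S$, with $x_j=x(P_j)$, satisfy
\begin{equation}\label{rel}
\sum_l\alpha_{jl}\frac{D_l(f_l(P_j))}{f_l(P_j)}+\sum_{k=1}^n\gamma_{jk}c_k=0,\qquad\alpha_{jl},\gamma_{jk}\in\R,\quad c_k\in\Omega .
\end{equation}

\begin{proposition}\label{diff}
Suppose that $D_l=\partial$ for $l$ in a set $I$, and that $D_lx_j=0$ for all $j$ and all $l\notin I$. Write $\alpha_{j,I}=(\alpha_{jl})_{l\in I}$.

{\rm(a)} If $\partial\lambda=1$ and $\partial^2x_j=\Pi(x_j,\partial x_j)$ for all $j$, then $\alpha_{j,I}=0$ for all but at most $N_a=288n^4\delta d$ indices $j$.

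{\rm(b)} Suppose that $\partial x_j=0$ for all $j$, and that $\partial f_l=0$ for every $l\notin I$ with $D_l\ne0$. Then, for all but at most $N_b=36n^2\delta d$ indices $j$, the vector $\alpha_{j,I}$ lies in the real span of $\Lambda=\{b\in\Z^I:\partial f^b/f^b\in\Omega\}$.
\end{proposition}

\begin{proof}
(a) Consider the derivation $\nabla=\partial+v\frac d{dx}+\Pi\frac d{dv}$ of $\Omega(X)(v)$. Evaluation at $\tilde P_j=(P_j,\partial x_j)$ turns $\nabla$ into $\partial$.

We claim that no irreducible curve $Y\subset(X\setminus S)\times\mathbb A^1$ is invariant under $\nabla$. On such a curve $x$ is non-constant, since otherwise $v=\nabla x$ would be constant too. So $\omega=dx/y$ is a non-zero holomorphic form on the smooth projective model of $Y$. Let $\nabla$ act on forms as the Lie derivative. Fuchs's identity gives $\mathcal P(\nabla)\omega=0$.

At any point write $\omega=dg$ with $g$ a power series in a local parameter $t$. If $\nabla g$ had a pole, so would $\nabla t$, and $\nabla^2g$ would have a pole of higher order than $\nabla g$. This is impossible, as $\mathcal P(\nabla)g\in\Omega$. Hence
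$$
\nabla\omega=\frac{dx}{2(x-\lambda)y}+d(v/y)
$$
is holomorphic. Taking the trace to $E$, we obtain a function on $E$ with a single simple pole, which is absurd. This proves the claim. In particular, all constants of $\nabla$ lie in $\Omega$.

On $X\times\PP^1$ let $\mathcal H=\fD\times\PP^1+X\times\{\infty\}$, and let $\cL_k$ be the space of functions with poles bounded by $k\mathcal H$. Then $\nabla$ increases poles by at most $\mathcal H$. Put $\psi_l=\nabla f_l/f_l$ for $l\in I$, and $\psi_l=D_lf_l/f_l$ otherwise. The $\psi_l$ and the $c_k$ lie in $\cL_1$. Choose among them a basis of their span over the constants. Its Wronskian is a non-zero element of $\cL_m$, with $m=3n^2\ge1+2+\dots+2n$.

If $\alpha_{j,I}\ne0$, then $\sum\alpha_{jl}\psi_l+\sum\gamma_{jk}c_k$ is non-zero, because its coefficient of $v$ is $\sum_I\alpha_{jl}\,df_l/(f_l\,dx)$. By \eqref{rel} this function vanishes at $\tilde P_j$, together with all its $\nabla$-derivatives. So the Wronskian vanishes at $\tilde P_j$.

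Let $Y$ be the closure of the reduced zero locus of the Wronskian in $(X\setminus S)\times\mathbb A^1$. Applying $\nabla$ to local equations of $Y$ gives a section of $\mathcal O(Y+\mathcal H)|_Y$. It vanishes at these $\tilde P_j$, and by the claim it vanishes on no component. So their number is at most $Y\cdot(Y+\mathcal H)\le2m(m+1)\deg\fD\le N_a$.

(b) Let $C\subset\Omega$ be the field of constants of $\partial$. The constants in $\overline{\Omega(x)}$ form the field $\cK=\overline{C(x)}$. Put $\psi_l=D_lf_l/f_l$, and choose among the $\psi_l$ and $c_k$ a basis of their $\cK$-span. Its Wronskian has at most $3n^2\deg\fD\le N_b$ zeros. Let $P_j$ not be one of them. By Cramer's rule, the coefficients which express the other functions in the basis are regular at $P_j$, with values in $C$. The values of the basis at $P_j$ are independent over $C$. Hence \eqref{rel} is the value at $P_j$ of an identity
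$$
\sum g_l\psi_l+\sum g'_kc_k=0,\qquad g_l,g'_k\in\cK .
$$
It suffices to show that $(g_l)_{l\in I}\in\Lambda\otimes\cK$. Write this vector as $\sum\tilde g_\mu b_\mu$, with $b_\mu\in\Z^I$ and with $\tilde g_\mu\in\cK$ independent over $\Q$. Put $\varphi_\mu=f^{b_\mu}$.

Let $a\in\Omega\setminus C$, and expand in Puiseux series in $t=x-a$, so that $\partial t=-\partial a\ne0$. Non-zero elements of $\cK$ are units of $\Omega[[t]]$. So the identity gives $\sum\tilde g_\mu\,\partial\varphi_\mu/\varphi_\mu\in\Omega[[t]]$. Write $\varphi_\mu=a_\mu t^{q_\mu}\exp(\ell_\mu)$, with $a_\mu\in\Omega^*$ and $\ell_\mu$ of positive order. The coefficient of $t^{-1}$ shows that $\sum q_\mu\tilde g_\mu$ is not a unit. It is therefore zero, and all $q_\mu$ vanish.

Next, $\sum\tilde g_\mu\ell_\mu\in\Omega[[t]]$, since a least non-integral exponent $q$ would produce a term $t^{q-1}$ in the derivative. So $\sum\tilde g_\mu(\sigma\ell_\mu-\ell_\mu)=0$ for every automorphism $\sigma$ over $\Omega((t))$. The series $\sigma\ell_\mu-\ell_\mu$ have positive order and algebraic exponentials. By Ax's theorem \cite{Ax}, $\Q$-linearly independent series of this kind are algebraically independent over $\Omega(t)$. As the $\tilde g_\mu$ are independent over $\Q$, we get $\sigma\ell_\mu=\ell_\mu$.

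Thus $\varphi_\mu$ has no zeros, poles or branch points outside $C\cup\{\infty\}$. The cover of $\PP^1$ which it defines descends to $C$, and so does its divisor. Hence $\varphi_\mu\in\Omega^*\cK^*$, and $b_\mu\in\Lambda$.
\end{proof}

\subsection{A Vojta inequality}

Let $\K$ be the ultrapower of $\Qbar$ along a non-principal ultrafilter on $\mathbb N$. Varieties over $\K$ are sequences of varieties of bounded degree, and heights are sequences of real numbers. The symbols $O$ and $o$ refer to the ultrafilter. Let $H_1,\dots,H_r$ be sequences with $H_1\to\infty$ and $H_i=o(H_{i+1})$. The sets
$$
k_i=\{a\in\K:h(a)=o(H_i)\},\qquad K_i=\{a\in\K:h(a)=O(H_i)\}
$$
are algebraically closed fields.

Let $\xi_i$ be a finite tuple in $K_i$, either empty or not contained in $k_i$; we ignore the empty ones. Let $W_i$ be its locus over $k_i$, and let $t_i\subset\xi_i$ be a transcendence basis. Put $W=\prod W_i$ and $\xi=(\xi_i)$, and suppose that $q=\dim W\ge1$. We call the following differential forms on $W$ \emph{null}.

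\begin{itemize}
\item The forms $\sum A_\chi\,d\chi/\chi$, with $A_\chi\in\R$, such that $h\big(\sum A_\chi[\chi(\xi)]/H_{i(\chi)}\big)=o(1)$. Here $\chi$ runs over the non-zero coordinates, $i(\chi)$ is the factor to which $\chi$ belongs, and $h$ is extended to $\Qbar^*\otimes\R$.
\item Suppose that $H_1=h(\lambda)$, and that $\xi_1$ contains $\lambda$ and the coordinates of a sequence $Q$ of torsion points. On a complex model write a logarithm of $Q$ as $u=b_1\omega_1+b_2\omega_2$, with periods $\omega_1,\omega_2$ and real $b_1,b_2$. Then the $(1,0)$-form $\omega_1db_1+\omega_2db_2=du-b_1d\omega_1-b_2d\omega_2$ is null.
\end{itemize}

We use Faltings's product theorem in the following form. The index is defined as before, with $|\kappa_i|$ in place of $\kappa_i$.

\begin{theorem}[see \cite{Ev}]\label{product}
Given $\epsilon>0$ and a product of projective spaces, there is $C$ with the following property. Let $F\ne0$ be a form over $\Qbar$ of multidegree $(d_i)$, with $d_i\ge Cd_{i+1}$. Every point where $F$ has index at least $\epsilon$ lies on a proper subvariety $\prod Z_i$ with $\deg Z_i\le C$ and $\sum d_ih(Z_i)\le C(h(F)+\sum d_i)$.
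\end{theorem}

The case of one factor follows by adding a factor $\PP^1$ with a point of very large height.

\begin{proposition}\label{vojta}
Embed a finitely generated field of definition of $W$ in $\C$. The null forms do not span the cotangent space at any smooth point of $W(\C)$ where they are defined.
\end{proposition}

\begin{proof}
Suppose that $q$ null forms are independent at some point. Fix a large integer $M$. In this proof the constants in $\ll$ and $\gg$ are independent of $M$.

\emph{Degrees.} Attach to the $q$ forms the functions $w^0_1,\dots,w^0_q$ given by $\prod\chi^{\lfloor M^2A_\chi\rfloor}$ or by $x([M]Q)$. In the second case $Q$ has infinite order in $E(\K)$, since its form is non-zero. Let $w^0_0$ be the $M^2$-th power of an entry of some $t_i$. Let $e^0_\mu$ be the degree of the map $W\dashrightarrow(\PP^1)^q$ given by all these functions except $w^0_\mu$. B\'ezout's theorem gives $e^0_\mu\ll M^{2q}$.

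The functions $(b_1,b_2)$ and $\sum A_\chi\log\chi$ form a real chart near our point. They still do so, with image containing a fixed ball, when $A_\chi$ is replaced by $\lfloor M^2A_\chi\rfloor/M^2$. In this chart a fibre of $(w^0_1,\dots,w^0_q)$ is a product of lattices $M^{-1}\Z^2$ and of translates of $2\pi iM^{-2}\Z$. So some fibre has $\gg M^{2q}$ isolated points, and $e^0_0\gg M^{2q}$.

From now on we count the $x([M]Q)$ among the functions $\chi$ on $W_1$. Put $H=H_r^2$ and $N_i=\lfloor H/H_i\rfloor$. Define $w_\mu$ by replacing each $\chi$ in the monomial $w^0_\mu$ by $\chi^{N_{i(\chi)}}$. This and the following constructions are made termwise. By the definition of null forms,
\begin{equation}\label{hw}
h(w_\mu(\xi))\ll H\quad(\mu\ge1),\qquad h(w_0(\xi))\gg M^2H .
\end{equation}
The degree of a monomial map is a weighted sum of lattice indices over cones of the tropicalization \cite[Theorem 1.1]{ST}. For $W$ these cones are products, so the substitution multiplies every $e^0_\mu$ by $\prod N_i^{\dim W_i}$. Hence the image of $(w_0,\dots,w_q)$ is a hypersurface whose partial degrees satisfy $e_1+\dots+e_q\le Ce_0$, with $C\ge1$ independent of $M$.

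\emph{The auxiliary relation.} Let $L$ be a sequence of integers growing sufficiently fast, and put $L'=\lfloor L/(2C)\rfloor$. The polynomials of degree $<e_0$ in $w_0$ and $<L$ in each other $w_\mu$ form a space of dimension $e_0L^q$, which injects into the function field of $W$. We look for $A,B\ne0$ in this space with
$$
w_0^{L'}A=B\quad\text{on }W .
$$
This system has $2e_0L^q$ unknowns, and its rank is at most
$$
(L'+e_0)L^q-L'\prod_{\mu\ge1}(L-e_\mu)\le\tfrac32e_0L^q .
$$
It is given by evaluation at a Zariski dense set of points where all entries of the $t_i$ are roots of unity. At these points $h(\chi)=o(H_{i(\chi)})$, because $W_i$ is defined over $k_i$. So Lemma \ref{siegel} gives a solution with $h(A,B)=o(HL)$.

\emph{Non-vanishing.} Expand $A$ at $\xi$ in the local parameters $t_i-t_i(\xi)$. Let $\kappa=(\kappa_i)$ be an exponent that occurs, with $\sum|\kappa_i|H_i$ minimal. We claim that this sum is $o(HL)$.

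Multiplication by $\chi^{\pm1}$ on $k_i(W_i)$ is given by a fixed matrix over $k_i(t_i)$. Clear denominators and take the determinant of multiplication by $A$. This gives a polynomial $F(t)\ne0$ of degree $O(HL/H_i)$ in $t_i$ and of height $o(HL)$. By Cayley--Hamilton, $A$ divides $F$ in the local ring at $\xi$. If the claim failed, Theorem \ref{product} would place some $t_i(\xi)$ on a proper subvariety of bounded degree and height $o(H_i)$. This contradicts its algebraic independence over $k_i$.

\emph{Conclusion.} By minimality, the Taylor coefficients satisfy $w_0(\xi)^{L'}A_\kappa=B_\kappa$, with $A_\kappa\ne0$. Divide each monomial occurring in $A$ or $B$ by its value at $\xi$. By Lemma \ref{eis}, the $\kappa$-th coefficients of these quotients have joint height $O(\sum|\kappa_i|H_i+L\sum N_i)=o(HL)$. Therefore
$$
(L'-e_0)\,h(w_0(\xi))\le L\sum_{\mu\ge1}h(w_\mu(\xi))+o(HL).
$$
By \eqref{hw} this gives $M^2\ll1$, a contradiction for large $M$.
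\end{proof}

\subsection{Conclusion}

Suppose that Theorem \ref{sharp} fails for some $n,\delta,d$. A sequence of counterexamples gives data over $\K$ with $H_1=h(\lambda)\to\infty$. By \eqref{SD} we get a finite family $(P_j)_{j\in J}$ of termwise special points outside $S$, with $|J|>N_a+nN_b$.

Fix $P_0\notin S$ with $x(P_0)\in\Z$, and let $G$ now be the group generated by the $z_i/z_i(P_0)$. For $f\in G$ let $\xi(f)$ be the tuple of coefficients of the irreducible equation between $x$ and $f$, scaled so that one of them is $1$. For an algebraically closed $k\subset\K$, the $f$ with $\xi(f)$ in $k$ are those algebraic over $k(x)$, and they form a saturated subgroup. Chains of such subgroups are finite. So there are scales $H_1,\dots,H_r$ as above and a decomposition $G=\bigoplus G_i$ with the following property: for $f\in G_i$ the tuple $\xi(f)$ lies in $K_i$, but not in $k_i$ if $i\ge2$ and $f\ne1$.

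Choose bases $f_l$ of the $G_i$, and let $i(l)$ be the block of $f_l$. The relation at $P_j$ says that $\sum a_{jl}[f_l(P_j)]$ lies, termwise, in the span of the $[z_i(P_0)]$, for a sequence $a_j$ of non-zero vectors. Scale so that $\max_l|a_{jl}|H_{i(l)}=1$, and let $\alpha_{jl}\in\R$ be the limit of $a_{jl}H_{i(l)}$. Then $\alpha_j\ne0$. Since $f_l(P_j)\in K_{i(l)}$, the element
$$
\theta_j=\sum_l\alpha_{jl}[f_l(P_j)]/H_{i(l)}
$$
has bounded height and is within $o(1)$ of that span.

Let $\Lambda_i\subset G_i$ be the smallest saturated subgroup whose real span contains the $i$-th block of every $\alpha_j$. Delete at most $N_b$ indices from $J$ whenever this shrinks some $\Lambda_i$. Delete at most $N_a$ indices if this turns a non-zero $\Lambda_1$ into zero. There are at most $n$ steps of the first kind and one of the second. So the process stops with $J\ne\emptyset$, and some $\Lambda_i$ is non-zero. From now on the $f_l$ are bases of the $\Lambda_i$, and we express the $\alpha_j$ in them.

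Let $\xi_i$ consist of the $\xi(f_l)$ and $f_l(P_j)$ with $i(l)=i$. If $\Lambda_1\ne0$, add to $\xi_1$ the number $\lambda$ and the coordinates of the $\pi(P_j)$. Taking limits of orthonormal bases of spaces of relations, we find a subspace $\mathcal B\subset\R^J$ of codimension at most $n$ with $h(\sum\beta_j\theta_j)=o(1)$ for $\beta\in\mathcal B$. So the forms
$$
\sum_j\beta_j\sum_l\alpha_{jl}\,d\log f_l(P_j),\qquad\beta\in\mathcal B,
$$
are null. If $\Lambda_1\ne0$, so are the forms attached to the $\pi(P_j)$.

Let $K'\subset\K$ be the algebraic closure of a finitely generated field containing all these data and equations of the $W_i$ over $k_i$. Put $k'_i=k_i\cap K'$. Choose a transcendence basis $t$ of $K'/k'_1$ containing every $t_i$ and a transcendence basis of every $k'_i/k'_1$. Then the partial derivatives with respect to the entries $t_{i\nu}$ of $t_i$ kill $k'_i$. Embed $k'_1$ in $\C$, and regard the data as holomorphic functions of $t$ on a small ball $U$.

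A point of $U$ whose coordinates are algebraically independent over $k'_1$ gives an embedding of the data in $\C$. Varying only $t_i$ gives a chart on the resulting $W_i(\C)$. In these charts the coefficients of our null forms are real-analytic functions on $U$. By Proposition \ref{vojta} their matrix has rank less than $q$ on a dense subset of $U$, hence everywhere. A non-zero vector in its kernel gives derivations
$$
\partial_i=\sum_\nu c_{i\nu}\frac\partial{\partial t_{i\nu}},
$$
not all zero, of an algebraic closure $\Omega$ of the fraction field of the complex-valued real-analytic functions on $U$. As $\mathcal B$ has codimension at most $n$, the relations \eqref{rel} hold with $D_l=\partial_{i(l)}$.

For $i\ge2$, the derivation $\partial_i$ kills $\lambda$, the $x_j$ and the $f_l$ with $i(l)<i$. If $\Lambda_1\ne0$, the vector field $\partial_1$ is annihilated by the forms $\omega_1db_1+\omega_2db_2$. Being of type $(1,0)$, it is also annihilated by their conjugates. So it kills the coordinates $b_1,b_2$ of every $\pi(P_j)$.

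Suppose that $\partial_1\lambda\ne0$, and scale so that $\partial_1\lambda=1$. Then $\mathcal P(\partial_1)$ kills the logarithms of the $\pi(P_j)$, and Proposition \ref{diff}(a) applies to the first block. Deleting at most $N_a$ indices then makes $\Lambda_1$ zero, contrary to the choice of $J$.

So $\partial_1\lambda=0$, and every $\partial_i$ kills $\lambda$ and the coordinates of the $\pi(P_j)$. Let $i$ be the largest index with $\partial_i\ne0$, and apply Proposition \ref{diff}(b) to the $i$-th block. By the choice of $J$ we get $\partial_if_l/f_l\in\Omega$ for all $l$ in this block. Evaluating at $P_0$ gives $\partial_if_l=0$. Therefore $\partial_i$ kills every entry of $\xi_i$, and $c_{i\nu}=\partial_it_{i\nu}=0$ for all $\nu$. This contradiction proves Theorem \ref{sharp}.

\end{document}
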